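\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Tur\'an numbers of long even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. By classical theorems of Erd\H{o}s and Gallai and of Dirac, an $n$-vertex graph with $kn$ edges, or with minimum degree $2k-1$, has a cycle of length at least $2k$.

We show that if $k$ is large and $k\geq C\log n/\log\log n$, then $(1+o(1))kn$ edges, or minimum degree $2k-1$, force a cycle of length exactly $2k$. The range of $k$ is optimal up to the constant $C$. This determines $\ex(n,C_{2k})$ asymptotically for $C\log n/\log\log n\le k=o(n)$. We also answer a question of Allen, \L uczak, Polcyn, and Zhang about the Ramsey number of a long even cycle versus a star.
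\end{abstract}

\section{Introduction}
One of the oldest problems in extremal graph theory is to estimate $\ex(n,C_{2k})$, the largest number of edges in an $n$-vertex graph with no cycle of length $2k$. Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2k})\leq 100kn^{1+1/k}$. This was improved by Verstra\"ete~\cite{V}, and then by Pikhurko~\cite{Pik}, who obtained
\begin{equation}\label{EqPikhurko}
\ex(n,C_{2k})\leq (k-1)n^{1+1/k}+16(k-1)n.
\end{equation}
Better bounds are known when $n$ is very large compared with $k$ (see \cite{BJ,He}).

When the cycle is long, the natural constructions are different. The graph $K_{k-1,n-k+1}$ contains no $C_{2k}$, and neither does a graph whose blocks are cliques of order $2k-1$. For $k=o(n)$ both have about $kn$ edges. Erd\H{o}s and Gallai~\cite{EG} showed that $kn$ edges force a cycle of length \emph{at least} $2k$. For length exactly $2k$, the bound (\ref{EqPikhurko}) exceeds $kn$ by a constant factor when $k\geq\log n$, and by an unbounded factor when $k=o(\log n)$. Our first result closes this gap. Throughout the paper we fix
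$$\gamma=10^{-4}\qquad\text{and}\qquad c=10^{-7}.$$

\begin{theorem}\label{TheoremTuran}
For sufficiently large $k$ and $n\leq k^{ck}$ we have $\ex(n,C_{2k})\leq (k+k^{1-\gamma})n$.
\end{theorem}

\noindent
Thus $\ex(n,C_{2k})=(1+o(1))kn$ whenever $C\log n/\log\log n\leq k=o(n)$, for an absolute constant $C$.

The corresponding question for minimum degree is a Ramsey problem. Indeed, $R(C_{2k},K_{1,n})>N$ holds exactly when some $C_{2k}$-free graph on $N$ vertices has minimum degree at least $N-n$. For $n\geq 2k$, define $t\geq 2$ and $f(k,n)$ by
$$(t-1)(2k-1)\leq n-1<t(2k-1),\qquad f(k,n)=\max\left\{t(2k-1),\ n+\left\lfloor \frac{n-1}{t}\right\rfloor\right\}.$$
We always have $R(C_{2k},K_{1,n})>f(k,n)$. For the first term, take $t$ disjoint cliques of order $2k-1$. For the second, take $t+1$ cliques of order $\lfloor (n-1)/t\rfloor+1$, of which a suitable number share one common vertex. Allen, \L uczak, Polcyn, and Zhang showed that these constructions are optimal for $n$ up to order $k^{10/9}$.

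\begin{theorem}[Allen, \L uczak, Polcyn, and Zhang~\cite{ALPZ}]\label{TheoremALPZ}
If $t\geq2$ and $k\geq(19.1t)^9$, then
\begin{equation}\label{EqFormula}
R(C_{2k},K_{1,n})=f(k,n)+1.
\end{equation}
\end{theorem}

\noindent
They asked how much the restriction on $n$ can be relaxed.

\begin{problem}[Allen, \L uczak, Polcyn, and Zhang~\cite{ALPZ}]\label{ProblemALPZ}
Does (\ref{EqFormula}) hold when $n$ grows polynomially with $k$? Does it hold even when $n$ grows exponentially with $k$?
\end{problem}

The main step in answering this is an exact version of Dirac's theorem~\cite{Dirac} that minimum degree $2k-1$ forces a cycle of length at least $2k$.

\begin{theorem}\label{TheoremDegree}
For sufficiently large $k$, every graph with at most $k^{ck}$ vertices and minimum degree at least $2k-1$ contains $C_{2k}$.
\end{theorem}

\noindent
The clique $K_{2k-1}$ shows that the degree cannot be lowered. The answer to Problem~\ref{ProblemALPZ} is that the formula stays true beyond exponential $n$, apart from a window at $n=\Theta(k^2)$ in which it sometimes fails.

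\begin{theorem}\label{TheoremRamsey}
For sufficiently large $k$, the formula (\ref{EqFormula}) holds when $2k\leq n\leq k^2/10^4$ and when $4k^2\leq n\leq k^{ck/2}$. It fails for $n=2k^2-2k$ and for every $n\geq k^{5k}$.
\end{theorem}

The bound $k^{ck}$ in Theorems~\ref{TheoremTuran} and~\ref{TheoremDegree} is best possible up to the value of $c$. By a theorem of Erd\H{o}s and Sachs~\cite{ES}, for every even $N\geq k^{5k}$ there is a $k^2$-regular graph on $N$ vertices with girth more than $2k$.

Theorem~\ref{TheoremTuran} also applies to the $r$-colour Ramsey number $R_r(C_{2k})$. It is known that $R_r(C_{2k})\geq 2(r-1)(k-1)+2$~\cite{SYXL}, and that $R_r(C_{2k})\le (2+o(1))rk$ for fixed $r$~\cite{LSS}. Applying Theorem~\ref{TheoremTuran} to the most popular colour gives the following.

\begin{corollary}
If $r,k\to\infty$ with $r\leq k^{ck/2}$, then $R_r(C_{2k})=(2+o(1))rk$.
\end{corollary}

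\subsection{Proof sketch}
We follow the strategy that Pokrovskiy and Sudakov~\cite{PS} used for Ramsey goodness of cycles. They turn a theorem about cycles of length at least $n$ into one about length exactly $n$ by means of \emph{gadgets}, which are subgraphs containing paths of many lengths between two vertices. They study an auxiliary graph whose vertices are gadgets, turn its paths into cycles of adjustable length, and deduce that a counterexample must resemble the extremal example. Related devices are Montgomery's absorbers~\cite{M} and the adjusters of Liu and Montgomery~\cite{LM}.

The gadgets in~\cite{PS} are found in expanders. Ours are dense, and come from dependent random choice. They are similar to the hubs of Keevash, Long, and Skokan~\cite{KLS}, who found the same threshold $\log n/\log\log n$ for cycle-complete Ramsey numbers.

Let $G$ be a $C_{2k}$-free graph on at most $k^{ck}$ vertices. The proof has three main ingredients.

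The first, Lemma~\ref{LemmaFamily}, finds a family of gadgets such that almost every edge of $G$ lies close to one of them. These gadgets cannot be taken disjoint, but any two have small intersection.

The second, Lemma~\ref{LemmaOverlap}, groups the gadgets into clusters and shows that the clusters hardly overlap. Otherwise we could run a short cycle through $k^{0.11}$ gadgets and stretch it to length $2k$.

The third, Lemma~\ref{LemmaNoPath}, shows that a cluster has no path on $2k$ vertices once a small random set is removed. Such a path could be closed up through the random set, with a gadget correcting the length.

Theorem~\ref{TheoremTuran} then follows from the Erd\H{o}s--Gallai theorem. When the minimum degree is close to $2k$, the same lemmas show that most of $G$ splits into near-cliques. This gives Theorems~\ref{TheoremDegree} and~\ref{TheoremRamsey}.

\subsection{Notation}
The \emph{length} of a path is its number of edges. We write $|G|$ for the number of vertices of $G$, and $d_G(z,W)$ for the distance from a vertex $z$ to a set $W$. We always assume that $k$ is sufficiently large, and $o(1)$ refers to $k\to\infty$. Rounding is omitted where it does not matter. A graph is \emph{admissible} if it has at most $k^{ck}$ vertices and contains no $C_{2k}$. We set
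$$s=k^{0.95},\qquad q=k^{0.3},\qquad s_0=k^{0.9},\qquad q_0=k^{0.25},\qquad h=\lceil k^{0.11}\rceil .$$

We use the following standard facts. A graph of average degree $d$ has a subgraph of minimum degree at least $d/2$. An $N$-vertex graph with no path on $r$ vertices has at most $(r-2)N/2$ edges, and a graph of average degree $d\geq 3$ has a cycle of length at least $d$~\cite{EG}. An $N$-vertex graph of minimum degree greater than $N/2$ has cycles of all lengths $3,\dots,N$~\cite{Bondy}, and has a Hamilton path between any two vertices~\cite{Ore}.

\section{Gadgets}
In this section we construct gadgets and show how to join them together.

\begin{definition}
An $(s,q)$-gadget $H$ in a graph $G$ is a pair $(A,B)$ of disjoint vertex sets such that $|A|\geq s$, any two vertices of $A$ have at least $s$ common neighbours in $B$, and every vertex of $B$ has at least $q$ neighbours in $A$.
\end{definition}

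Notice that any two vertices of $A$ are joined by paths of all even lengths from $2$ to $s$. Unless other parameters are given, ``gadget'' means $(s,q)$-gadget. We write $V(H)=A\cup B$.

A vertex $v$ of $G$ is \emph{attached} to $H$ if it has at least $q$ neighbours in $A$ or at least $q$ neighbours in $B$. If it has at least $q$ neighbours in $A$, we set $\sigma(v,H)=1$ and call $A$ the \emph{side} of $v$. Otherwise we set $\sigma(v,H)=0$ and the side of $v$ is $B$. Let $W(H)$ be the set of vertices attached to $H$. Then $V(H)\subseteq W(H)$, and any two vertices of $W(H)$ are at distance at most $6$ in $G$.

The main goal of this section is the following lemma.

\begin{lemma}\label{LemmaFamily}
Every admissible graph $G$ on $n$ vertices has a family $\cH$ of at most $n^2$ gadgets such that the following hold.
\begin{enumerate}[(i)]
\item $|V(H)\cap V(H')|\leq k^{0.31}$ for all distinct $H,H'\in\cH$.
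\item All but at most $k^{1-\gamma}n/2$ edges of $G$ lie inside $W(H)$ for some $H\in\cH$.
\end{enumerate}
\end{lemma}

In Section~\ref{SectionDense} we find small dense subgraphs, and in Section~\ref{SectionConstructing} we use them to prove Lemma~\ref{LemmaFamily}. In Section~\ref{SectionChains} we join gadgets into paths and cycles of prescribed length.

\subsection{Dense subgraphs}\label{SectionDense}
The following lemma places a dense part of an auxiliary graph $F$ on two levels of a shallow breadth-first search in $G$.

\begin{lemma}\label{LemmaLevels}
Let $|G|\leq k^{ck}$, and let $F$ be a graph with $|F|\leq k^{2ck}$ and average degree at least $d>0$. For each $x\in V(F)$, let $W_x$ be a nonempty set of vertices of $G$ with pairwise distances at most $6$. Suppose that $W_x$ and $W_y$ are at distance at most $1$ for every edge $xy$ of $F$.

Then there are a vertex $z$ of $G$, integers $a\leq b\leq k/10$, and a subgraph $F'\subseteq F$ of average degree at least $dk^{-2\gamma}$, such that $\{d_G(z,W_x),d_G(z,W_y)\}=\{a,b\}$ for every edge $xy$ of $F'$.
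\end{lemma}
\begin{proof}
Pass to a subgraph of $F$ of minimum degree at least $d/2$, and choose $z$ in one of its sets $W_x$. Write $\lambda(x)=d_G(z,W_x)$. The values of $\lambda$ at adjacent vertices differ by at most $7$.

Let $V_j=\{x:\lambda(x)\leq 7j\}$. Since $V_0\neq\emptyset$ and $|F|\leq k^{2ck}$, there is some $j\leq 2ck/\gamma$ with $|V_{j+1}|\leq k^{\gamma}|V_j|$. Then $7(j+1)\leq k/10$, and $F[V_{j+1}]$ has at least $d|V_j|/4\geq dk^{-\gamma}|V_{j+1}|/4$ edges. Classify these edges $xy$ by the set $\{\lambda(x),\lambda(y)\}$. Each vertex meets at most $15$ classes, so some class forms a graph of average degree at least $dk^{-\gamma}/30\geq dk^{-2\gamma}$.
\end{proof}

We will need two known lemmas. If $p_1\dots p_t$ is a path and $p_tp_i$ is an edge, then the path $p_1\dots p_ip_tp_{t-1}\dots p_{i+1}$ is called a \emph{rotation} of it.

\begin{lemma}[P\'osa~\cite{Posa}]\label{LemmaPosa}
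Let $P$ be a longest path in a graph, and let $S$ be the set of last vertices of the paths obtained from $P$ by sequences of rotations. Then $|S\cup N(S)|\leq 3|S|$.
\end{lemma}

\begin{lemma}[Verstra\"ete~\cite{V}, see also~\cite{BS}]\label{LemmaTheta}
Let $\Theta$ be a cycle with a chord, and partition its vertices into nonempty sets $X$ and $Y$. Unless $\Theta$ is bipartite with parts $X$ and $Y$, it contains a path from $X$ to $Y$ of each length $1,\dots,|\Theta|-1$.
\end{lemma}

Together they show that the edges of an admissible graph are concentrated in small sets.

\begin{lemma}\label{LemmaDense}
An admissible graph of average degree at least $k^{1-\gamma}$ has a bipartite subgraph with fewer than $2k$ vertices and minimum degree at least $k^{1-4\gamma}$.
\end{lemma}
\begin{proof}
Let $G$ be a bipartite subgraph containing at least half of the edges. Apply Lemma~\ref{LemmaLevels} with $F=G$ and $W_x=\{x\}$, and let $L_i$ be the set of vertices at distance $i$ from $z$. We obtain a subgraph $F'$ of minimum degree at least $d=k^{1-3\gamma}/4$ whose edges go between $L_a$ and $L_{a+1}$, where $a\leq k/10$.

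Take $P$ and $S$ in $F'$ as in Lemma~\ref{LemmaPosa}. All neighbours of $S$ lie on $P$. Let $v$ be the first of them along $P$. No rotation changes the part of $P$ up to and including $v$. Some rotated path ends at a neighbour $x$ of $v$, and so there is a cycle $C$ in $F'$ containing $S\cup N(S)$. As $x$ has at least three neighbours on $C$, this cycle has a chord.

Suppose that $|C|\geq 2k$. Fix a breadth-first search tree from $z$, and let $y$ be the lowest common ancestor of the vertices of $V(C)\cap L_a$. Then $y\in L_{a-j}$ for some $1\leq j\leq k/10$. Choose a child of $y$ with a descendant in $V(C)\cap L_a$, and let $X$ be the set of all its descendants in $V(C)\cap L_a$ (a vertex counts as its own descendant). The set $Y=V(C)\setminus X$ contains a vertex of $L_a$ and its neighbours on $C$, so it is not independent. Lemma~\ref{LemmaTheta} gives a path of length $2k-2j$ from $X$ to $Y$. This length is even, so the path ends in $L_a\setminus X$. Joining its ends through $y$ gives a $C_{2k}$, a contradiction.

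Hence $|S\cup N(S)|\le|C|<2k$. The set $S\cup N(S)$ has at most $3|S|$ vertices and spans at least $d|S|/2$ edges. So it contains a subgraph of minimum degree at least $d/6\geq k^{1-4\gamma}$.
\end{proof}

\subsection{Constructing gadgets}\label{SectionConstructing}
The next lemma is proved by dependent random choice (see~\cite{FS}).

\begin{lemma}\label{LemmaGadget}
Every bipartite graph $D$ with $|D|<2k$ and minimum degree at least $k^{1-4\gamma}$ contains a gadget.
\end{lemma}
\begin{proof}
Choose $50$ vertices of $D$ independently and uniformly at random, and let $A$ be their common neighbourhood. The expected size of $A$ is at least $|D|(k^{1-4\gamma}/|D|)^{50}\geq 2^{-49}k^{0.98}$. The expected number of pairs in $A$ with fewer than $2s$ common neighbours is at most $2k^2(2s/|D|)^{50}<1$. Deleting a vertex from each such pair, we obtain a set $A$ of size at least $2s$ in which any two vertices have at least $2s$ common neighbours. It lies in one part of $D$. Let $B$ be the other part.

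As long as possible, delete a vertex of $B$ with fewer than $q$ neighbours in $A$, or delete two vertices of $A$ with fewer than $s$ common neighbours in $B$. Every deleted pair has lost at least $s$ common neighbours. A vertex of $B$, when it is deleted, is a common neighbour of fewer than $q^2$ remaining pairs. So at most $2kq^2/s=2k^{0.65}$ pairs are deleted, and what remains is a gadget.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemmaFamily}]
Let $G_0=G$. If $G_{i-1}$ has more than $k^{1-\gamma}n/2$ edges, use Lemma~\ref{LemmaDense} to find a subgraph $D_i\subseteq G_{i-1}$, and Lemma~\ref{LemmaGadget} to find a gadget $H_i$ in $D_i$. Form $G_i$ from $G_{i-1}$ by deleting all edges inside $W(H_i)$, where $W(H_i)$ is defined in $G$. Each step deletes an edge, so the process stops after at most $n^2$ steps, and then (ii) holds.

In $G_i$, every vertex has fewer than $2q$ neighbours in $V(H_i)$. For $j>i$, summing the degrees in $D_j$ of the vertices of $V(H_i)$ therefore gives
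$$|V(D_j)\cap V(H_i)|\cdot k^{1-4\gamma}\leq 2k\cdot 2q.$$
Since $V(H_j)\subseteq V(D_j)$, this implies (i).
\end{proof}

\subsection{Gadget chains}\label{SectionChains}
Let $\cH$ be a family as in Lemma~\ref{LemmaFamily}.

\begin{definition}
A \emph{chain} is a sequence $v_0,H_1,v_1,\dots,H_t,v_t$, where $H_j\in\cH$ and $v_{j-1},v_j\in W(H_j)$ for each $j$. The gadgets may repeat. The vertices are distinct, except that possibly $v_0=v_t$. The \emph{parity} of the chain is $\sum_{j=1}^t\big(\sigma(v_{j-1},H_j)+\sigma(v_j,H_j)\big)$ modulo $2$.
\end{definition}

We will sometimes need to work inside a set $R\subseteq V(G)$. Say that $R$ \emph{supports} a gadget $H=(A,B)$ if $(A\cap R,B\cap R)$ is an $(s_0,q_0)$-gadget. For $v\in W(H)$, say that $R$ supports $(v,H)$ if $v$ has at least $q_0$ neighbours in the intersection of $R$ with its side. Say that $R$ supports a chain if it supports every $H_j$, $(v_{j-1},H_j)$, and $(v_j,H_j)$. Notice that $V(G)$ supports every chain.

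The following lemma shows that the adjustments made in different gadgets add up.

\begin{lemma}\label{LemmaChain}
Let $v_0,H_1,\dots,H_t,v_t$ be a chain supported by $R$, with $t\leq 2h$ and with $g$ distinct gadgets. Let $\ell$ have the parity of the chain and satisfy $6t\leq \ell\leq gs_0/2$.

Then there is a path of length $\ell$ from $v_0$ to $v_t$ (a cycle, if $v_0=v_t$) all of whose vertices lie in $\{v_0,\dots,v_t\}\cup\big(R\cap\bigcup_jV(H_j)\big)$.
\end{lemma}
\begin{proof}
Write $H_j=(A_j,B_j)$. For each $j$ and each $v\in\{v_{j-1},v_j\}$, join $v$ to $A_j\cap R$. Use an edge if $\sigma(v,H_j)=1$, and a path of length $2$ through $B_j\cap R$ otherwise. Then join the two vertices reached in $A_j$ through a common neighbour in $B_j\cap R$. At most $6t+1<q_0$ vertices are involved, so we can always choose new vertices outside $\{v_0,\dots,v_t\}$. We obtain a path or cycle of length at most $6t$ with the parity of the chain.

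Each gadget $H=(A,B)$ of the chain now contributes a segment $aba'$ with $a,a'\in A\cap R$. If fewer than $0.7s_0$ vertices of $V(H)$ are in use, we can replace $b$ by a path $b'a''b''$ of unused vertices, with $a''\in A\cap R$ and $b',b''\in B\cap R$. This adds $2$ to the length and leaves a segment of the same form. The extensions made in other gadgets use at most $tk^{0.31}$ vertices of $V(H)$. Hence each of the $g$ gadgets can add any even amount up to $0.6s_0$, and we can reach length $\ell$.
\end{proof}

Since $hs_0/2\geq 2k$, a chain with $h$ distinct gadgets can be stretched to length $2k$.

\section{Tur\'an numbers}\label{SectionTuran}
In this section we prove Theorem~\ref{TheoremTuran}. Fix an admissible graph $G$ on $n$ vertices and a family $\cH$ from Lemma~\ref{LemmaFamily}. In Section~\ref{SectionClusters} we group the gadgets into clusters, and in Section~\ref{SectionPaths} we study a single cluster.

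\subsection{Clusters}\label{SectionClusters}
Two gadgets $H,H'\in\cH$ are \emph{linked} if $|W(H)\cap W(H')|\geq 4q$. In this case we fix $q$ vertices $v\in W(H)\cap W(H')$ which all have the same pair $(\sigma(v,H),\sigma(v,H'))$, and call them the \emph{link vertices} of $HH'$. A \emph{cluster} is a component of the graph on $\cH$ formed by the linked pairs. For a cluster $\cC$, let $W(\cC)=\bigcup_{H\in\cC}W(H)$.

\begin{lemma}\label{LemmaClusterSize}
Every cluster has fewer than $h$ gadgets.
\end{lemma}
\begin{proof}
Otherwise the cluster contains a tree on $h$ gadgets. Take a closed walk using each edge of this tree twice, and choose a different link vertex for each step. This gives a chain with $v_0=v_t$ and $t<2h$. It is even, because the two uses of an edge contribute equally to the parity. Lemma~\ref{LemmaChain} gives a $C_{2k}$, a contradiction.
\end{proof}

The next lemma shows that the sets $W(\cC)$ are almost disjoint. Let $c(v)$ be the number of clusters $\cC$ with $v\in W(\cC)$, and let $E=\sum_v\max(c(v)-1,0)$. Notice that $\sum_{\cC}|W(\cC)|\leq n+E$.

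\begin{lemma}\label{LemmaOverlap}
We have $E\leq k^{-0.4}n$.
\end{lemma}
\begin{proof}
For each vertex $v$, form $\lfloor c(v)/2\rfloor$ disjoint pairs from the clusters whose sets contain $v$. In each of these clusters choose a gadget to which $v$ is attached. For each pair, join the two chosen gadgets by an edge labelled $v$. This gives a multigraph on $\cH$ with at least $E/2$ edges, in which edges with the same label are disjoint. Gadgets in different clusters are not linked, so every multiplicity is less than $4q$. Keeping one edge from each parallel class gives a simple graph $F$ with at least $E/(8q)$ edges.

\begin{claim}
$F$ has average degree less than $k^{0.12}$.
\end{claim}
\begin{proof}
Suppose not. Apply Lemma~\ref{LemmaLevels} with the sets $W(H)$ to obtain $z$, $a\leq b$, and $F'$. Keeping at least half of the edges of $F'$, we may assume that it is bipartite with parts $\mathcal P$ and $\mathcal P'$, where $d_G(z,W(H))$ equals $a$ on $\mathcal P$ and $b$ on $\mathcal P'$. For each $H\in\mathcal P$, choose $u(H)\in W(H)$ at distance $a$ from $z$.

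Consider an edge $HH'$ with $H\in\mathcal P$ and label $v$. Its \emph{type} records $\sigma(v,H)$, $\sigma(v,H')$, $\sigma(u(H),H)$, and whether $d_G(z,v)=a$. There are $16$ types. So there is a subgraph of minimum degree at least $k^{0.12-2\gamma}/64>2(h+3)$ whose edges all have the same type.

Let $t\in\{h,h+1\}$ be odd. In this subgraph we can greedily find a path $H_0H_1\dots H_{t+1}$ with distinct labels and with $H_1,H_t\in\mathcal P$. Indeed, each earlier gadget and each earlier label forbids at most one edge at each step. Let $v_j$ be the label of $H_jH_{j+1}$. If the labels are at distance more than $a$ from $z$, replace $v_0$ by $u(H_1)$ and $v_t$ by $u(H_t)$.

In either case $v_0,H_1,\dots,H_t,v_t$ is a chain whose ends are at distance $a$ from $z$. It is even: the two ends contribute equally to the parity, and so do the $t-1$ other vertices. Let $\Pi$ be the path from $v_0$ to $v_t$ in a breadth-first search tree from $z$, which is trivial if $v_0=v_t$. Its length is even and at most $k/5$. Its internal vertices are at distance less than $a$ from $z$, so they lie in none of the sets $W(H_j)$. By Lemma~\ref{LemmaChain} we can complete $\Pi$ to a $C_{2k}$, a contradiction.
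\end{proof}

The claim gives $E\leq 4qk^{0.12}|\cH|$. Each cluster has fewer than $h$ gadgets and satisfies $|W(\cC)|\geq s$, so $|\cH|\leq h(n+E)/s$. Hence $E\leq 5k^{-0.42}(n+E)$, and the lemma follows.
\end{proof}

\subsection{Paths in clusters}\label{SectionPaths}
The following lemma is where we pass from cycles of length exactly $2k$ to long paths. Let $p=k^{-0.04}$.

\begin{lemma}\label{LemmaNoPath}
Let $\cC$ be a cluster and $W=W(\cC)$. There is a random set $X\subseteq W$ such that $G[W\setminus X]$ never contains a path on $2k$ vertices, and every vertex of $W$, with at most two exceptions, lies in $X$ with probability at most $3p$.
\end{lemma}
\begin{proof}
Fix a spanning tree $T$ of $\cC$. Choose $\phi:\cC\to\mathbb Z_2$ so that
$$\phi(H)+\sigma(v,H)=\phi(H')+\sigma(v,H')$$
whenever $v$ is a link vertex of an edge $HH'$ of $T$. For each $x\in W$, choose a gadget $H(x)\in\cC$ to which $x$ is attached, and set $\phi(x)=\phi(H(x))+\sigma(x,H(x))$. A chain from $x$ to $y$ which follows $T$ from $H(x)$ to $H(y)$ through link vertices then has parity $\phi(x)+\phi(y)$.

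If $G[W]$ has an edge $ww'$ with $\phi(w)=\phi(w')$, fix one such edge. Its ends will be the two exceptions. If there is no such edge, ignore $w$ and $w'$ in what follows.

Independently place each vertex of $W\setminus\{w,w'\}$ in $R_1$ with probability $p$, in $R_2$ with probability $p$, and otherwise in neither. Let $\mathcal E$ be the event that both $R_1$ and $R_2$ have the following properties.
\begin{itemize}
\item The set supports every gadget of $\cC$, as well as $(w,H(w))$ and $(w',H(w'))$.
\item For every edge $HH'$ of $T$, the set contains at least $q_0$ link vertices of $HH'$, and it supports $(v,H)$ and $(v,H')$ for every link vertex $v$ of $HH'$.
\end{itemize}
Each gadget has fewer than $2k$ vertices and $|\cC|<h$. So $\mathcal E$ is implied by at most $k^3$ conditions, each saying that $R_i$ contains at least $s_0$ vertices of a given set of size at least $s$, or at least $q_0$ vertices of a given set of size at least $q$. We have $ps=k^{0.91}$ and $pq=k^{0.26}$. By Chernoff's bound, each condition fails with probability at most $\exp(-k^{0.25})$.

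If $\mathcal E$ fails, let $X=W$. Otherwise let $X$ consist of $R_1\cup R_2\cup\{w,w'\}$ and all vertices $x$ for which $R_1$ or $R_2$ does not support $(x,H(x))$. Every vertex other than $w,w'$ lies in $X$ with probability at most $2p+(k^3+2)\exp(-k^{0.25})\leq 3p$.

Suppose that $G[W\setminus X]$ has a path on $2k$ vertices, so in particular $\mathcal E$ holds. Let $\ell=\lceil\sqrt k\rceil$, and take a subpath $P$ of length $2k-\ell$ with ends $x$ and $y$.

If $\ell\equiv\phi(x)+\phi(y)\pmod 2$, take a chain from $x$ to $y$ along $T$ with distinct link vertices in $R_1$. Lemma~\ref{LemmaChain} gives a path of length $\ell$ from $x$ to $y$ with internal vertices in $R_1$. Together with $P$ it forms a $C_{2k}$.

Otherwise $\phi$ does not alternate along $P$, so the edge $ww'$ exists. Choose $\ell_1\in\{6h,6h+1\}$ with the parity of $\phi(x)+\phi(w)$. Then $\ell-1-\ell_1$ has the parity of $\phi(w')+\phi(y)$. As before, there is a path of length $\ell_1$ from $x$ to $w$ through $R_1$, and a path of length $\ell-1-\ell_1$ from $w'$ to $y$ through $R_2$. With $ww'$ and $P$ they form a $C_{2k}$. Both cases are impossible.
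\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremTuran}]
Let $W=W(\cC)$ and $X$ be as in Lemma~\ref{LemmaNoPath}. The graph $G[W\setminus X]$ always has at most $(k-1)|W|$ edges. All but at most $2|W|$ edges of $G[W]$ lie in it with probability at least $1-6p$. Hence
$$e(G[W])\leq \frac{(k-1)|W|}{1-6p}+2|W|\leq (1+k^{-0.03})k|W|.$$
Summing over the clusters, and using Lemmas~\ref{LemmaFamily} and~\ref{LemmaOverlap}, we get
$$e(G)\leq k^{1-\gamma}n/2+(1+k^{-0.03})(1+k^{-0.4})kn\leq (k+k^{1-\gamma})n.\qedhere$$
\end{proof}

\section{Ramsey numbers}
In Section~\ref{SectionNearCliques} we describe admissible graphs with minimum degree close to $2k$. We prove Theorem~\ref{TheoremDegree} in Section~\ref{SectionDegree} and Theorem~\ref{TheoremRamsey} in Section~\ref{SectionStars}.

\subsection{Near-cliques}\label{SectionNearCliques}
A \emph{near-clique} is a set $Q$ of at most $2k-1$ vertices which induces a graph of minimum degree at least $1.9k$. A \emph{cherry} on $Q$ is a path $uwu'$ with $u,u'\in Q$ and $w\notin Q$.

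\begin{lemma}\label{LemmaNearClique}
Let $G$ be a $C_{2k}$-free graph.
\begin{enumerate}[(i)]
\item There are at most $2k-1-|Q|$ disjoint cherries on a near-clique $Q$.
\item No cycle of length at most $k/10$ meets each of two disjoint near-cliques in a path with at least one edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two vertices of a near-clique $Q$ have at least $1.8k$ common neighbours in $Q$.

For (i), suppose that there are $2k-|Q|\leq 0.1k$ disjoint cherries. Join them into one path through distinct new common neighbours in $Q$. This uses at most $0.3k$ vertices of $Q$. The unused vertices of $Q$ and the two ends of the path induce a graph of minimum degree at least $1.6k$. A Hamilton path between the two ends in this graph completes a $C_{2k}$.

For (ii), notice that any two vertices of $Q$ are joined in $Q$ by paths of every length from $2$ to $1.5k$: extend a path greedily and finish through a common neighbour. Replacing the two segments of the cycle by such paths gives a $C_{2k}$.
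\end{proof}

The next lemma is the stability result behind both theorems.

\begin{lemma}\label{LemmaStability}
Let $G$ be an admissible graph on $n$ vertices with minimum degree at least $1.98k$. Then there are disjoint near-cliques covering $(1-o(1))n$ vertices of $G$.
\end{lemma}
\begin{proof}
Take gadgets and clusters as in Section~\ref{SectionTuran}. Call a vertex \emph{typical} if it lies in exactly one set $W(\cC)$ and has at least $1.975k$ neighbours in this set. By Lemmas~\ref{LemmaFamily}(ii) and~\ref{LemmaOverlap}, all but $o(n)$ vertices are typical.

For each cluster take the random set $X_{\cC}$ from Lemma~\ref{LemmaNoPath}. Let $Y$ be the set of typical vertices $v$ such that, for the cluster $\cC$ of $v$, we have $v\notin X_\cC$ and $v$ has at least $1.97k$ neighbours in $W(\cC)\setminus X_\cC$. There are at most $(n+E)/s$ clusters, so Lemma~\ref{LemmaNoPath} has $o(n)$ exceptional vertices in total. By Markov's inequality, any other typical vertex lies outside $Y$ with probability $O(p)$. We may therefore fix the sets $X_\cC$ so that $|Y|=(1-o(1))n$.

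Consider the components $K$ of all the graphs $G[W(\cC)\setminus X_\cC]$. Their orders sum to at most $(1+o(1))n$, and each vertex of $Y$ lies in exactly one of them. So $\sum_K|K\setminus Y|=o(n)$, and all but $o(n)$ vertices of $Y$ lie in components with $|K\setminus Y|\leq |K|/100$. It suffices to show that $K\cap Y$ is a near-clique for each such $K$.

The average degree of $K$ is at least $1.95k$, so a longest cycle $C$ in $K$ has at least $1.95k$ vertices. Since $K$ has no path on $2k$ vertices, $|C|<2k$. As $K$ is connected, a path on $r$ vertices in $K-C$ yields a path on at least $|C|+r/2$ vertices in $K$, and so $r<0.1k$. Hence the degrees in $K-C$ sum to at most $0.1k|K-C|$.

A vertex outside $C$ cannot be adjacent to two consecutive vertices of $C$. So each vertex of $Y$ in $K-C$ has at least $0.97k$ neighbours in $K-C$. It follows that at most $0.11|K-C|$ vertices of $K-C$ lie in $Y$. Therefore $0.89|K-C|\leq |K|/100$, which gives $|K|\leq 2.03k$.

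Now $G[K\cap Y]$ has at most $2.03k$ vertices and minimum degree at least $1.94k$. It has cycles of all lengths from $3$ up to its order, so $|K\cap Y|\leq 2k-1$.
\end{proof}

\subsection{Minimum degree $2k-1$}\label{SectionDegree}
We will show that many disjoint edges leave each near-clique, and use them to find a short cycle through two near-cliques.

\begin{proof}[Proof of Theorem~\ref{TheoremDegree}]
Suppose that $G$ is admissible, has $n$ vertices, and has minimum degree at least $2k-1$. Take the near-cliques from Lemma~\ref{LemmaStability}. There are at most $n/k$ of them.

Let $Q$ be one of them, and put $i=2k-1-|Q|\leq 0.1k$. Every vertex of $Q$ has at least $i+1$ neighbours outside $Q$. A maximal family of disjoint cherries on $Q$ has at most $i$ members, by Lemma~\ref{LemmaNearClique}(i). So at least $|Q|-2i\geq 0.8|Q|$ vertices of $Q$ avoid these cherries, and each of them has a neighbour outside $Q$ which also avoids them. By maximality these neighbours are distinct. Thus there is a matching $M_Q$ of size at least $0.8|Q|$ from $Q$ to $V(G)\setminus Q$.

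Declare each near-clique to be a \emph{source} independently with probability $1/2$. Keep an edge of $M_Q$ if $Q$ is a source and the other end of the edge is not in a source. Each edge of each matching is kept with probability at least $1/4$, so for some choice at least $0.19n$ edges are kept. After contracting every near-clique, the kept edges form a bipartite multigraph $J$. One part consists of the sources, and the other part has $o(n)$ vertices.

At each vertex of the second part, split the edges into disjoint pairs, with at most one left over. Regard each pair as an edge, possibly a loop, on the set of sources. This gives a multigraph with at most $n/k$ vertices and at least $n/20$ edges, so it has a subgraph of minimum degree at least $k/20$. Since $(k/20-1)^{k/300}>n$, it has a cycle of length at most $k/100$, possibly of length $1$ or $2$. This cycle corresponds to a closed trail in $J$. Hence $J$ has a cycle $Z$ of length at most $k/50$.

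The two edges of $Z$ at a source $Q$ belong to $M_Q$, so they are disjoint in $G$. If $Z$ has length at least $4$, it visits two sources. If it has length $2$, it consists of two disjoint edges between two near-cliques. In either case, $Z$ enters and leaves at least two near-cliques at distinct vertices. Inside each near-clique on $Z$, join the entry and exit through a common neighbour if they are distinct. We get a cycle of length at most $3k/50$ in $G$, contradicting Lemma~\ref{LemmaNearClique}(ii).
\end{proof}

\subsection{$R(C_{2k},K_{1,n})$}\label{SectionStars}
For $n$ below $k^2$ we need to account for every vertex. The following lemma does this by looking at the blocks of the graph.

\begin{lemma}\label{LemmaBlocks}
Let $G$ be a $C_{2k}$-free graph on $N\leq k^2/5000$ vertices with minimum degree at least $\delta$, where $\delta\geq 1.99k$. Then there is an integer $m$ with $m\delta+1\leq N\leq m(2k-1)$.
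\end{lemma}
\begin{proof}
Call a block \emph{big} if it contains a vertex which is not a cut vertex of $G$, and let $m$ be the number of big blocks. Each has at least $\delta+1$ vertices, so $N\geq m\delta+1$ and $m\leq k/1000$.

Every end-block is big. Distinct cut vertices of a block lead to distinct end-blocks, so a block contains at most $m$ cut vertices. Similarly, every vertex is adjacent to at most $m$ cut vertices. For a big block $B$, let $B'$ be obtained by removing the cut vertices. Then $B'$ has minimum degree at least $\delta-m\geq1.98k$.

\begin{claim}
$V(B')$ is a near-clique.
\end{claim}
\begin{proof}
Suppose that $|B'|\geq 2k$. If $|B'|\leq 3.9k$, then $B'$ has minimum degree greater than $|B'|/2$ and so contains $C_{2k}$. Hence $|B'|>3.9k$, and Lemma~\ref{LemmaStability} gives disjoint near-cliques $Q$ and $Q'$ in $B'$. As $B$ is $2$-connected, it has disjoint paths $u_1u_2\dots$ and $w_1w_2\dots$ from $Q$ to $Q'$. Choose them so that their total number $L$ of vertices is as small as possible.

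Both paths are induced and internally disjoint from $Q\cup Q'$. Any other vertex of $B$ has at most three neighbours on each of them. If $u_iw_{j'}$ and $u_{i'}w_j$ are edges with $i<i'$ and $j<j'$, then $i'=i+1$, since otherwise exchanging the tails of the paths would reduce $L$. So at most two edges $u_iw_j$ have any given value of $i+j$, and there are at most $2L$ edges between the paths.

Summing the degrees of the vertices on the paths which are not cut vertices gives $(L-m)\delta\leq 6N+6L$. Hence $L\leq 7N/(\delta-6)\leq k/100$. Joining the ends of the paths inside $Q$ and $Q'$ through common neighbours contradicts Lemma~\ref{LemmaNearClique}(ii).
\end{proof}

Let $v$ be a cut vertex, and let $b(v)$ be the number of big blocks containing it. At least $1.98k$ neighbours of $v$ are not cut vertices. So we can assign $v$ to a big block $B$ such that $v$ has at least $1.98k/b(v)$ neighbours in $B'$.

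Let $v_1,\dots,v_r$ be the vertices assigned to $B$, with $b(v_1)\geq\dots\geq b(v_r)$. No other block contains two of them, and $r\leq m$, so $\sum_jb(v_j)\leq 2m$. Therefore $b(v_j)\leq 2m/j$, and $v_j$ has at least $2j$ neighbours in $B'$. We can now greedily choose disjoint cherries on $V(B')$ with centres $v_1,\dots,v_r$. Lemma~\ref{LemmaNearClique}(i) gives $|B'|+r\leq 2k-1$. Summing over the big blocks gives $N\leq m(2k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremRamsey}]
Recall that $R(C_{2k},K_{1,n})\geq f(k,n)+1$ always holds.

Let $2k\leq n\leq k^2/10^4$. By Theorem~\ref{TheoremALPZ} we may assume that $t\geq 300$. Put $N=f(k,n)+1\leq n+2k-1$ and $\delta=N-n$. Then
$$\delta>\frac{n-1}{t}\geq (2k-1)\left(1-\frac1t\right)\geq 1.99k.$$
Suppose that some $C_{2k}$-free graph on $N$ vertices has minimum degree at least $\delta$, and take $m$ from Lemma~\ref{LemmaBlocks}. Since $N>t(2k-1)$, we have $m\geq t+1$. So $n+\delta=N\geq(t+1)\delta+1$. This gives $\delta\leq (n-1)/t$, a contradiction.

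For $n\geq 4k^2$ we have $t\geq 2k-1$, and so $f(k,n)=n+2k-2$. If also $n\leq k^{ck/2}$, then Theorem~\ref{TheoremDegree} gives $R(C_{2k},K_{1,n})\leq n+2k-1$, as required. If $n\geq k^{5k}$, take a $k^2$-regular graph of girth more than $2k$ on $n+k^2-1$ or $n+k^2$ vertices, whichever is even. It shows that $R(C_{2k},K_{1,n})\geq n+k^2$, so (\ref{EqFormula}) fails.

Finally let $n=2k^2-2k$. Then $t=k$ and $f(k,n)=2k^2-3$. Take vertices $x_i$ for $i\in\mathbb Z_{k+1}$. For each $i$, add a new clique of order $2k-3$ and join it completely to $x_i$ and $x_{i+1}$. The resulting graph has $N=2k^2-2$ vertices and minimum degree $2k-2=N-n$. A cycle either stays within one clique and its two vertices $x_i,x_{i+1}$, or passes through every $x_i$. Its length is at most $2k-1$ in the first case, and at least $2k+2$ in the second. Hence $R(C_{2k},K_{1,n})>2k^2-2=f(k,n)+1$.
\end{proof}

\section{Concluding remarks}
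Theorem~\ref{TheoremRamsey} does not determine $R(C_{2k},K_{1,n})$ for $k^2/10^4<n<4k^2$. The construction for $n=2k^2-2k$ shows that cyclic arrangements of near-cliques matter in this window. We expect that it gives the smallest $n$ for which (\ref{EqFormula}) fails.

The error term in Theorem~\ref{TheoremTuran} is unlikely to be sharp. Cliques of order $2k-1$ sharing a vertex give about $(k-1/2)n$ edges. It would be interesting to decide whether $\ex(n,C_{2k})\le (k-1/2+o(1))n$ whenever $k/\log n\to\infty$. Our argument loses more than this when it sets aside the random set in Lemma~\ref{LemmaNoPath}.

We have not tried to optimise $c$. Finding the best constant in the exponent of $k^{ck}$ seems closely tied to the problem of determining the smallest order of a graph with given degree and girth.

\end{document}
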